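\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\floatname{algorithm}{Algorithm Family}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hG}{\widehat G}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\dist}{\mathrm{dist}}

\title{\bf Convergence of Learning against Every Consistent Opponent\\ in Zero-sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two agents in a zero-sum stochastic game can reach equilibrium without sharing an algorithm, a feedback model or parameters, for every discount factor. The key is a property of a single agent, \emph{consistency}, which adapts Hannan's no-regret condition to stochastic games. We first turn an arbitrary no-regret algorithm for repeated games into a consistent one. Under bandit feedback, the empirical averages of any two such agents with optimal regret approach equilibrium at the optimal rate $\widetilde O(K^{-1/2})$ in the number $K$ of stages. We then give a family of payoff-based actor-critic dynamics whose \emph{actual strategy} converges almost surely to the set of exact equilibrium strategies in irreducible games. This holds against every consistent opponent, whatever its algorithm or rate, and against every other member of the family. Consistency of the opponent is also necessary for the joint play to converge. In contrast, no algorithm with vanishing regret converges in this sense against all no-regret opponents, even in matching pennies.
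\end{abstract}

\section{Introduction}

Competing agents do not agree on how to learn. Arslantas, Yuceel, Yalin and Sayin \cite{AYYS} therefore asked whether \emph{heterogeneous} dynamics reach equilibrium in zero-sum stochastic games. They proved convergence, up to an error due to exploration, for pairs drawn from one family of best-response dynamics. Their theorem requires the ratio of the agents' step sizes to tend to some $d\in(0,1]$ and the discount factor to satisfy $\gamma<d/2$. They left open the treatment of gradient-based and actor-critic dynamics, and non-asymptotic guarantees. Behind these problems lies a broader one: what must be true of an opponent, whose algorithm we cannot choose, for learning to reach equilibrium?

\textbf{Motivating Examples.}
Suppose that one agent knows the model and runs regret matching, while the other sees only its own rewards and runs a bandit algorithm. In a repeated zero-sum matrix game, the mismatch is harmless. Each agent has no regret, and adding the two guarantees shows that the empirical averages approach equilibrium \cite{Hannan,FS}. We want such a principle for stochastic games. An agent may also need its current strategy to be an equilibrium strategy, for instance because it will stop learning at an unknown time. Then no regret is not enough even in matrix games.

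\textbf{Challenges.}
The stage games that matter contain the equilibrium continuation values. The agents do not know these values, and their private estimates define stage games that are not zero-sum. Bounding this mismatch by a contraction argument is what restricts $\gamma$ in \cite{AYYS,SC}. We cannot simply ask for no regret in the true stage games either, since a model-free agent cannot achieve it (Proposition~\ref{prop:ratio}).

\textbf{Contributions.}
We call an agent \emph{consistent} if its earnings above the value are at least a fixed fraction $\kappa>0$ of what its best stationary action choice would have gained in the true stage games. The empirical averages of any two consistent agents approach equilibrium (Lemma~\ref{lem:folk}). For every $\gamma<1$, we prove the following.
\begin{itemize}
\item \emph{Arbitrary algorithms, with rates.} Any algorithm with a sublinear high-probability regret bound can be made consistent with $\kappa=1-\gamma$ (Theorem~\ref{thm:lift}), and this ratio is optimal. Each agent's regret enters the convergence rate additively. This gives the rate $\widetilde O(K^{-1/2})$ from payoffs alone (Corollary~\ref{cor:rate}).
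\item \emph{Actual play.} There is a family of rational, payoff-based actor-critic dynamics for which play converges to equilibrium \emph{if and only if} the opponent is consistent along the realized path (Theorem~\ref{thm:last}). The agent's last iterate converges, and so do the opponent's averages. Two members with unrelated parameters both converge in the last iterate. No rule that is itself consistent against all opponents has the first property (Proposition~\ref{prop:last}).
\item \emph{The dynamics of \cite{AYYS}.} Their smoothed members are consistent up to the smoothing error when the step sizes decay more slowly than $1/t$. For unweighted averages, they then need neither a small discount factor nor comparable step sizes (Proposition~\ref{prop:AYYS}).
\end{itemize}
In place of the contraction argument, we use the following observation. If an agent's value estimates are too high and its temporal-difference errors balance out, then it is earning more than the value. A consistent opponent does not allow this to persist.

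\textbf{Related Works.}
Independent learning in zero-sum stochastic games has been analyzed asymptotically in \cite{LPX,SPO,SZLBO,DAS} and with last-iterate rates in \cite{WLZL,CLWZ,CZMOW,Zhang}. In each of these works, both agents run the algorithm under study. Different step sizes are allowed in \cite{SC,AYYS} for small enough $\gamma$, and they are prescribed in \cite{DFG}.

V-learning \cite{BJY,JLWY} combines a bandit algorithm at each state with optimistic value estimates, and \cite{Mao} restarts the bandit algorithm in epochs. Our first family borrows this architecture. The equilibrium guarantees in those works rely on common averaging weights or epoch schedules. The algorithms of \cite{TWYS,LLRZ} secure the value of an episodic game against any opponent. This is the analogue of $\kappa=0$, and it does not imply convergence to equilibrium: in rock-paper-scissors, both agents can secure the value by playing rock until they first lose.

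In games without states, \cite{HAM} proves last-iterate convergence for different members of an optimistic family, and \cite{Dinh,BD} let one agent steer opponents of specified types. We know of no earlier rational, payoff-based rule whose last iterate converges both against all no-regret opponents and against itself, even for matrix games. Damping by a lagged or reference variable appears in \cite{SA,GP,Perolat}. Adding one energy inequality per agent is the passivity method \cite{FoxS,GP}. Our slow critic follows \cite{LPX,WLZL}, and the one-sided bound on its error follows \cite{SC,AYYS}. A different impossibility result for last iterates of no-regret algorithms is given in \cite{MPS}.

\textbf{Organization.}
Section~\ref{sec:game} defines the game and consistency. Section~\ref{sec:alg} describes the two families, and Section~\ref{sec:main} proves the convergence results. Section~\ref{sec:ex} gives two examples that limit what can be achieved, and Section~\ref{sec:end} concludes. The Appendix collects elementary facts about averages.

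\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\dist$ for the associated distance to a set, and $\Delta^i$ for the simplex over $A^i$. The symbol $\widetilde O$ hides logarithmic factors.

\section{Game Formulation}\label{sec:game}

Consider a zero-sum stochastic game $\langle S,(A^i,r^i)_{i=1}^2,p,\gamma\rangle$ with finitely many states and actions and with $\gamma\in[0,1)$. Put $H=1/(1-\gamma)$, and let $j$ denote the opponent of agent $i$.

The game is played once, over stages $k=1,2,\ldots$ Given the history up to the state $s_k$, the agents independently draw actions $a_k^i\sim\mu_k^i$. They receive rewards $r_k^1=-r_k^2\in[-1,1]$ and observe $s_{k+1}\sim p(\cdot\mid s_k,a_k)$. Rewards may be random, with conditional mean $r^i(s_k,a_k)$.

Let $v_*^1=-v_*^2\in[-H,H]^S$ be the value functions, and define the matrices
\[
D^i(s)[a^i,a^j]=r^i(s,a^i,a^j)+\gamma\sum_{s_+}p(s_+\mid s,a^i,a^j)\,v_*^i(s_+)-v_*^i(s).
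\]
We have $D^j(s)=-D^i(s)^T$, and each of these matrix games has value zero \cite{Shapley}. Define
\[
e^i(s,x)=\max_{a^j}\,(D^j(s)x)(a^j)\ge0,\qquad X_*^i(s)=\{x\in\Delta^i: e^i(s,x)=0\}.
\]
A stationary profile is an equilibrium from every initial state exactly when $\pi^i(s)\in X_*^i(s)$ for all $i$ and $s$. If $e^i(s,\pi^i(s))\le\epsilon$ for all $s$, then $\pi^i$ guarantees $v_*^i-H\epsilon$.

Let $I_k(s)$ indicate that $s_k=s$, and let $n_K(s)=\sum_{k\le K}I_k(s)$. The \emph{empirical average} $\pi_K^i(s)$ is the mean of $\mu_k^i$ over these visits. By the Azuma--Hoeffding inequality, it differs from the realized action frequencies by $\widetilde O(n_K(s)^{-1/2})$. We measure the distance from equilibrium by
\[
\gap_K=\sum_s\frac{n_K(s)}K\Big(e^1(s,\pi_K^1(s))+e^2(s,\pi_K^2(s))\Big).
\]

Define the \emph{gain} of agent $i$ and its benchmark by
\begin{align*}
G_K^i&=\sum_{k\le K}g_k^i,\qquad g_k^i=r_k^i+\gamma v_*^i(s_{k+1})-v_*^i(s_k),\\
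\hG_K^i&=\sum_s\max_{a^i}\sum_{k\le K}I_k(s)\,(D^i(s)\mu_k^j)(a^i)=\sum_s n_K(s)\,e^j(s,\pi_K^j(s))\ \ge0 .
\end{align*}
We have $|g_k^i|\le2H$, and the conditional mean of $g_k^i$ is $(\mu_k^i)^TD^i(s_k)\mu_k^j$. Up to a bounded term, $G_K^i$ equals $\sum_{k\le K}(r_k^i-(1-\gamma)v_*^i(s_k))$, the reward earned above the value.

\begin{definition}[Consistency]
Agent $i$ is \emph{consistent with ratio} $\kappa\in(0,1]$ on a path of play if
\[
\liminf_{K\to\infty}\ (G_K^i-\kappa\hG_K^i)/K\ge0 .
\]
It is \emph{consistent} on that path if this holds for some $\kappa\in(0,1]$.
\end{definition}

With one state and $\kappa=1$, this is Hannan's condition. Any positive ratio is enough for equilibrium.

\begin{lemma}\label{lem:folk}
If $G_K^i\ge\kappa\hG_K^i-R_K^i$ for $i=1,2$, then $\gap_K\le(R_K^1+R_K^2)/(\kappa K)$. In particular, $\gap_K\to0$ on every path on which both agents are consistent.
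\end{lemma}

\begin{proof}
Add the inequalities, and use $G_K^1+G_K^2=0$ and $\hG_K^1+\hG_K^2=K\,\gap_K$.
\end{proof}

\section{Two Families of Learning Dynamics}\label{sec:alg}

We describe agent $i$ and drop its index when there is no ambiguity. In both families, the agent keeps value estimates $v_k\in[-H,H]^S$. They define a realized stage payoff and a vector of expected stage payoffs,
\begin{align*}
y_k&=r_k+\gamma v_k(s_{k+1})\in[-H,H],\\
q_k(a)&=\E_{a^j\sim\mu_k^j}\Big[r(s_k,a,a^j)+\gamma\sum_{s_+}p(s_+\mid s_k,a,a^j)v_k(s_+)\Big].
\end{align*}
The agent observes $y_k$, whose conditional mean is $\mu_k^Tq_k$. It does not observe $q_k$.

\subsection{Algorithm Family 1 for Empirical Averages}

The agent chooses any online algorithm as its \emph{stage learner}, subject to the following condition.

\begin{assumption}\label{as:regret}
The agent knows a function $B(n,\delta)\ge H$ that is concave and nondecreasing in $n\ge0$, is nonincreasing in $\delta$, and satisfies $B(K,K^{-4})=o(K)$. A fresh copy of the stage learner, run with confidence parameter $\delta$ on successive visits $k_1<k_2<\cdots$ to a state, satisfies
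\begin{equation}\label{eq:regret}
\max_a\sum_{t\le n}\big(q_{k_t}(a)-y_{k_t}\big)\le B(n,\delta)\quad\text{for all }n
\end{equation}
with conditional probability at least $1-\delta$, against every opponent.
\end{assumption}

A payoff-based agent can use Exp3-IX with decreasing rates. By \cite[Theorem~1]{Neu}, its regret over $n$ rounds with losses in $[0,1]$ is $O(\sqrt{|A^i|n}\,\log(2|A^i|/\delta))$ with probability $1-\delta$. The Azuma--Hoeffding inequality and a union bound over $n$ then give \eqref{eq:regret} with
\begin{equation}\label{eq:IX}
B(n,\delta)=c_0H\sqrt{|A^i|(n+1)}\,\log\big(2|A^i|(n+1)/\delta\big)
\end{equation}
for an absolute constant $c_0$. An agent that knows the model and sees $a_k^j$ can also use regret matching, projected gradient ascent, or smoothed fictitious play with a slowly vanishing temperature \cite{CBL}.

Algorithm Family~\ref{alg:one} lowers a value estimate only when the realized payoffs fall short of it by more than the regret can explain. We write $B_k(n)=B(n,\delta/(2k^2))$.

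\begin{algorithm}[ht]
\caption{Consistent Learning from Any Stage Learner}\label{alg:one}
\begin{algorithmic}[1]
\REQUIRE a stage learner, its bound $B$, and $\delta\in(0,1)$
\STATE set $v(s)=H$ for all $s$
\FOR{each stage $k$, with $s=s_k$}
\IF{no epoch is open at $s$}
\STATE open one: start a fresh stage learner with confidence $\delta/(2k^2)$, and set $k_s=k$, $n_s=Z_s=0$
\ENDIF
\STATE play and update the stage learner of $s$, with stage payoff $y_k$
\STATE set $n_s\leftarrow n_s+1$ and $Z_s\leftarrow Z_s+v(s)-y_k$
\IF{$Z_s\ge2B_{k_s}(n_s)$}
\STATE set $v(s)\leftarrow\max\{-H,\ v(s)-(Z_s-B_{k_s}(n_s))/n_s\}$ and close the epoch
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Family 2 for Actual Play}

Algorithm Family~\ref{alg:two} is an actor-critic dynamic. The actor $x_k(s)$ takes projected gradient steps and is pulled toward an average $z_k(s)$ of its own past. The critic performs the ordinary temporal-difference update. As in \cite{AYYS}, access to the opponent's action may be full, absent, or granted at each stage by an independent coin.

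\begin{algorithm}[ht]
\caption{Actor-Critic Learning with Inertia}\label{alg:two}
\begin{algorithmic}[1]
\REQUIRE $\tau>0$ and deterministic sequences $\alpha_k>0$ and $\rho_k,\lambda_k,\epsilon_k\in(0,1]$
\STATE choose $x_1(s),z_1(s)\in\Delta^i$ and $v_1(s)\in[-H,H]$ arbitrarily
\FOR{each stage $k$, with $s=s_k$ (variables of other states do not change)}
\STATE play $a_k\sim\mu_k=(1-\epsilon_k)x_k(s)+\epsilon_k\,\mathrm{unif}(A^i)$
\IF{$a_k^j$ is observed and the model is known}
\STATE set $\hat q_k(a)=r(s,a,a_k^j)+\gamma\sum_{s_+}p(s_+\mid s,a,a_k^j)v_k(s_+)$ for all $a$
\ELSE
\STATE set $\hat q_k(a_k)=y_k/\mu_k(a_k)$, and $\hat q_k(a)=0$ for $a\ne a_k$
\ENDIF
\STATE $x_{k+1}(s)=\mathrm{Proj}_{\Delta^i}\big[x_k(s)+\alpha_k\big(\hat q_k-\tau(x_k(s)-z_k(s))\big)\big]$
\STATE $z_{k+1}(s)=z_k(s)+\rho_k(x_k(s)-z_k(s))$
\STATE $v_{k+1}(s)=v_k(s)+(\lambda_k/k)(y_k-v_k(s))$
\ENDFOR
\end{algorithmic}
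\end{algorithm}

\section{Convergence Results}\label{sec:main}

Write $u_k=v_k-v_*$ for the error of the estimates, and let
\[
\mathcal U_K=\sum_{k\le K}u_k(s_k),\qquad \mathcal Z_K=\sum_{k\le K}(v_k(s_k)-y_k).
\]
All the proofs use two consequences of the definitions:
\begin{gather}
g_k=\big(y_k-v_k(s_k)\big)+u_k(s_k)-\gamma u_k(s_{k+1}),\label{eq:id}\\
\gamma\min_s u_k(s)\ \le\ q_k(a)-v_*(s_k)-(D(s_k)\mu_k^j)(a)\ \le\ \gamma\max_s u_k(s).\label{eq:q}
\end{gather}
In particular,
\begin{equation}\label{eq:opt}
\sigma^Tq_k\ge v_*(s_k)+\gamma\min_s u_k(s)\qquad\text{for all }\sigma\in X_*(s_k).
\end{equation}

\subsection{Convergent Heterogeneous Learning in Empirical Averages}

The first theorem assumes nothing about the opponent or the transitions.

\begin{theorem}\label{thm:lift}
Suppose that agent $i$ follows Algorithm Family~\ref{alg:one} under Assumption~\ref{as:regret}. Against any opponent, the following holds with probability at least $1-\delta$. We have $v_k\ge v_*$ for all $k$. For all $K$, all $\zeta\in(0,1-\gamma]$ and all $\epsilon\in(0,1]$,
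\begin{equation}\label{eq:main}
G_K\ \ge\ (1-\gamma-\zeta)\max\{\hG_K,\mathcal U_K\}-2\epsilon HK-5MB_K(K/M),
\end{equation}
where $M=|S|\lceil2+(2/\zeta)\log(2/\epsilon)\rceil$. In particular, the agent is consistent with ratio $1-\gamma$.
\end{theorem}

The idea is that each epoch ends with a shortfall, and there may be many epochs. An epoch that removes a sizable fraction of the error $u(s)$ can occur only logarithmically often. In any other epoch, the shortfall is small compared with the accumulated error, which \eqref{eq:id} converts into gain.

\begin{proof}
At most one epoch opens at each stage. Hence \eqref{eq:regret} holds in all epochs with probability at least $1-\delta$, and we work on this event. For an epoch at $s$, truncated at stage $K$, let $n$ be its length, $Z$ its shortfall $Z_s$, $B=B_{k_s}(n)$ its regret bound, and $u$ the error $u_k(s)$, which is constant during the epoch.

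\emph{Optimism.} Suppose that $v_k\ge v_*$ until an epoch closes at $s$. Then \eqref{eq:regret} and \eqref{eq:opt} give
\[
v(s)-\frac{Z-B}n=\frac1n\Big(\sum y_k+B\Big)\ge\frac1n\max_a\sum q_k(a)\ge v_*(s),
\]
where the sums run over the epoch. By induction, $0\le u_k\le2H$ for all $k$, and the clipping at $-H$ has no effect. Moreover, $u_k$ is nonincreasing. A closed epoch has $Z\ge2B$, so it lowers $u$ by an amount
\[
\Delta=(Z-B)/n\in[Z/(2n),\,u].
\]

\emph{Counting epochs.} Call a closed epoch \emph{ordinary} if $\Delta\le\zeta u/2$ or $u\le\epsilon H$. It then satisfies
\[
B\le Z\le2n\Delta\le n(\zeta u+2\epsilon H).
\]
Every other closed epoch starts with $u>\epsilon H$ and multiplies $u$ by less than $1-\zeta/2$. There are at most $1+(2/\zeta)\log(2/\epsilon)$ of these per state. Including the open epochs, at most $M$ epochs are not ordinary.

Every epoch has $Z\le2B+2H\le4B$, because it had not closed before its last visit. Let $\mathcal B_K$ be the sum of $B$ over all epochs. By the concavity and monotonicity of the bound $B$,
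\begin{equation}\label{eq:E}
\max\{\mathcal Z_K,\mathcal B_K\}\le\zeta\,\mathcal U_K+2\epsilon HK+4MB_K(K/M).
\end{equation}

\emph{Gain and benchmark.} Since $u_k$ is nonincreasing, $u_k(s_{k+1})$ is at most the error at the latest visit to $s_{k+1}$ up to stage $k$, if there is one. Distinct $k$ give distinct visits, so $\sum_{k\le K}u_k(s_{k+1})\le\mathcal U_K+2H|S|$. Summing \eqref{eq:id} yields
\[
G_K\ge(1-\gamma)\,\mathcal U_K-\mathcal Z_K-2H|S|.
\]
By \eqref{eq:q} and $u_k\ge0$,
\[
(D(s_k)\mu_k^j)(a)\le(q_k(a)-y_k)-(v_k(s_k)-y_k)+u_k(s_k).
\]
Hence $\hG_K\le\mathcal B_K-\mathcal Z_K+\mathcal U_K$. For every $\kappa\in[0,1]$, we obtain
\[
G_K-\kappa\hG_K\ge(1-\gamma-\kappa)\,\mathcal U_K-(1-\kappa)\mathcal Z_K-\kappa\mathcal B_K-2H|S|.
\]
Insert \eqref{eq:E} and $2H|S|\le MB_K(K/M)$. The choices $\kappa=1-\gamma-\zeta$ and $\kappa=0$ give \eqref{eq:main}.

Finally, $\hG_K\le2HK$ and $B_K(K)=o(K)$. Dividing \eqref{eq:main} by $K$, and letting first $K\to\infty$ and then $\zeta,\epsilon\to0$, gives consistency with ratio $1-\gamma$.
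\end{proof}

\begin{remark}
Restart the algorithm at each stage $2^m$ with $\delta=2^{-m}$. The gain is additive over these blocks and the benchmark is subadditive. By the Borel--Cantelli lemma, the agent is then almost surely consistent with ratio $1-\gamma$.
\end{remark}

To draw conclusions at every state, we need every state to be visited.

\begin{assumption}\label{as:irr}
There are $n_0$ and $p_0>0$ such that, after any history and under any strategies, each state is visited within the next $n_0$ stages with probability at least $p_0$.
\end{assumption}

This holds, for example, if the transitions that have positive probability under every action profile form a strongly connected graph.

\begin{corollary}\label{cor:rate}
Suppose that both agents follow Algorithm Family~\ref{alg:one} under Assumption~\ref{as:regret}, with their own stage learners and confidence levels $\delta^1,\delta^2$. With probability at least $1-\delta^1-\delta^2$, we have $\gap_K\to0$. If both regret bounds are at most \eqref{eq:IX}, then on the same event, for all $K$,
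\[
\gap_K=\widetilde O\bigg(\sqrt{\frac{|S|\,(|A^1|+|A^2|)}{(1-\gamma)^5K}}\bigg).
\]
If Assumption~\ref{as:irr} holds as well, then $(\pi_K^1,\pi_K^2)$ is an $\widetilde O(K^{-1/2})$-equilibrium and $\|v_K^i-v_*^i\|=\widetilde O(K^{-1/2})$ as $K\to\infty$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:folk}. For the rate, take $\zeta=(1-\gamma)/2$ and $\epsilon=1/K$, so that $M=\widetilde O(H|S|)$. If $K\ge M$, the error term in \eqref{eq:main} is $\widetilde O(H\sqrt{|A^i|MK})$, and Lemma~\ref{lem:folk} applies with $\kappa=1/(2H)$. If $K<M$, use $\gap_K\le4H$.

Adding \eqref{eq:main} over the agents bounds $(\mathcal U_K^1+\mathcal U_K^2)/K$ in the same way. The last claim follows from $n_K(s)u_K(s)\le\mathcal U_K$ and (F4) in the Appendix.
\end{proof}

The order $K^{-1/2}$ cannot be improved for payoff-based agents. With one state and an opponent that has one action, $K\,\gap_K$ is the pseudo-regret in a stochastic bandit problem. Its worst-case expectation is at least of order $\sqrt{|A^i|K}$ \cite{ACFS}.

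\subsection{Convergent Heterogeneous Learning in Actual Play}

Each agent can check the following condition by itself.

\begin{assumption}\label{as:step}
We have $k\alpha_k\to\eta$ and $k\rho_k\to\rho$ for some $\eta,\rho\in(0,\infty)$. The exploration rates satisfy $\epsilon_k\to0$ and $\sum_k1/(k^2\epsilon_k)<\infty$. The sequence $\lambda_k$ decreases to $0$, and $k(1/\lambda_{k+1}-1/\lambda_k)\to0$.
\end{assumption}

For example, one may take $\epsilon_k=k^{-a}$ and $\lambda_k=(\log(k+2))^{-b}$ with any $a,b\in(0,1)$.

\begin{theorem}\label{thm:last}
Let $\gamma\in[0,1)$, and let Assumption~\ref{as:irr} hold. Suppose that agent $i$ follows Algorithm Family~\ref{alg:two} under Assumption~\ref{as:step}.
\begin{itemize}
\item[(A)] Whatever strategy agent $j$ uses, almost surely agent $j$ is consistent on the realized path if and only if
\begin{equation}\label{eq:conv}
\dist\big(x_k^i(s),X_*^i(s)\big)\to0\quad\text{and}\quad\dist\big(\pi_k^j(s),X_*^j(s)\big)\to0\qquad\text{for all }s.
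\end{equation}
In that case, $v_k^i\to v_*^i$.
\item[(B)] Suppose that agent $j$ also follows Algorithm Family~\ref{alg:two} under Assumption~\ref{as:step}, with its own parameters and feedback. Then, almost surely, $\dist(x_k^l(s),X_*^l(s))\to0$ and $v_k^l(s)\to v_*^l(s)$ for $l=1,2$ and all $s$.
\end{itemize}
\end{theorem}

We first derive an energy inequality for the actor, which shows that the critic does not underestimate in the limit. An overestimate would produce a gain that the opponent does not concede, so the critic converges. We then add the opponent's energy to that of the actor to obtain a Lyapunov function. A consistent opponent has no state that we can inspect, but its average gain serves as its energy.

\begin{proof}
Call a sequence \emph{negligible} if its Ces\`aro means tend to zero. We use facts (F1)--(F5) from the Appendix and argue on a fixed path outside a null set. In Steps 2--4, \emph{case A} means that agent $j$ is consistent on this path, and \emph{case B} is the setting of (B).

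\emph{Step 0: The energy inequality.} The estimate $\hat q_k$ has conditional mean $q_k$. The conditional means of $\|\hat q_k\|$ and $\|\hat q_k\|^2$ are at most $H|A^i|$ and $H^2|A^i|^2/\epsilon_k$. For $\sigma\in\Delta^i$, let
\[
\Phi_k(s,\sigma)=\frac{\|x_k(s)-\sigma\|^2}{2\eta}+\frac{\tau\|z_k(s)-\sigma\|^2}{2\rho}\ \in\ \Big[0,\frac1\eta+\frac\tau\rho\Big].
\]
Take $s=s_k$, and abbreviate $x=x_k(s)$ and $z=z_k(s)$. The projection is nonexpansive, so $k(\Phi_{k+1}(s,\sigma)-\Phi_k(s,\sigma))$ is at most
\[
\frac{k\alpha_k}\eta\big(\hat q_k-\tau(x-z)\big)^T(x-\sigma)+\frac{k\rho_k}\rho\,\tau(x-z)^T(z-\sigma)+O\Big(\frac{1+\|\hat q_k\|^2}k\Big).
\]
By (F2) and Assumption~\ref{as:step}, the last term is negligible. So are the errors made by successively replacing $\hat q_k$ with $q_k$, the two prefactors with $1$, and $x^Tq_k$ with $y_k$. Therefore, for every $s$,
\begin{equation}\label{eq:energy}
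k\big(\Phi_{k+1}(s,\sigma)-\Phi_k(s,\sigma)\big)\le I_k(s)\Big(y_k-\sigma^Tq_k-\tau\|x_k(s)-z_k(s)\|^2\Big)+\xi_k(s,\sigma).
\end{equation}
Here $\xi_k(s,\sigma)$ is affine in $\sigma$ with negligible coefficients, so (F1) applies uniformly in $\sigma$.

The difference between $\|\hat q_k\|$ and its conditional mean is also negligible. Hence there is a constant $C_1$ such that, for each $L>1$ and uniformly over $m\le n\le Lm$,
\begin{equation}\label{eq:lip}
\sum_{k=m}^{n-1}\big(\|x_{k+1}(s)-x_k(s)\|+\|z_{k+1}(s)-z_k(s)\|\big)\le C_1\log(n/m)+o(1).
\end{equation}

\emph{Step 1: The critic does not underestimate.} Fix an integer $L\ge2$ and consider the blocks $J_m=[L^m,L^{m+1})$. The subscript $[m]$ denotes the value at stage $L^m$, and $o(1)$ refers to $m\to\infty$ with $L$ fixed. Put
\[
T_m=1/\lambda_{[m]},\qquad N_m(s)=\sum_{k\in J_m}I_k(s)/k .
\]
Assumption~\ref{as:step} gives $T_m\to\infty$ and $T_{m+1}-T_m\to0$, and hence $\sum_m1/T_m=\infty$. By (F4), $N_m(s)\ge c\log L$ for large $m$. Within a block, $u_k=u_{[m]}+o(1)$ and $\lambda_kT_m=1+o(1)$. Thus
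\begin{equation}\label{eq:block}
T_m\big(u_{[m+1]}(s)-u_{[m]}(s)\big)=\sum_{k\in J_m}\frac{I_k(s)}k\big(y_k-v_k(s)\big)+o(1).
\end{equation}
Divide \eqref{eq:energy} by $k$, sum over $J_m$ with $\sigma\in X_*(s)$, and use \eqref{eq:opt}. With $C=1+1/\eta+\tau/\rho$, we get for large $m$
\begin{equation}\label{eq:low}
T_m\big(u_{[m+1]}(s)-u_{[m]}(s)\big)\ge N_m(s)\Big(\gamma\min_{s'}u_{[m]}(s')-u_{[m]}(s)\Big)-C .
\end{equation}
Let $\ell=\liminf_k\min_su_k(s)$. Applying (F5) to $-u_{[m]}(s)$ for each $s$ gives $\ell\ge\gamma\ell-C/(c\log L)$. Since $L$ is arbitrary, $\ell\ge0$. This step holds against every opponent.

\emph{Step 2: The critic converges.} Let $U_m=\sum_su_{[m]}(s)$ and $\Gamma_m=\sum_{k\in J_m}g_k/k$. The sums of $u_k(s_k)/k$ and of $u_k(s_{k+1})/k$ over $J_m$ both equal $\sum_sN_m(s)u_{[m]}(s)+o(1)$. Hence \eqref{eq:id} and \eqref{eq:block} give
\begin{equation}\label{eq:Gamma}
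\Gamma_m=T_m(U_{m+1}-U_m)+(1-\gamma)\sum_sN_m(s)u_{[m]}(s)+o(1).
\end{equation}
Put $c_L=(1-\gamma)c\log L$. By Step 1,
\begin{equation}\label{eq:up}
T_m(U_{m+1}-U_m)\le\Gamma_m-c_LU_m+o(1).
\end{equation}
Fix $\epsilon>0$. We claim that there is a constant $C_2$, independent of $L$, such that
\begin{equation}\label{eq:claim}
\Gamma_m^i\le C_2\quad\text{for all large $m$ with }U_m^i\ge\epsilon .
\end{equation}

In case A, let $\bar g_k=G_k^i/k$. The consistency of agent $j$ and the definition of $\bar g_k$ give
\begin{equation}\label{eq:bar}
\bar g_k\le-\kappa\hG_k^j/k+o(1)\le o(1),\qquad \frac{g_k^i}k=\bar g_k-\bar g_{k-1}+\frac{\bar g_{k-1}}k .
\end{equation}
Therefore $\Gamma_m^i\le4H+o(1)$, which proves \eqref{eq:claim}.

In case B, let $Y_m=(T_m^1U_m^1+T_m^2U_m^2)/(T_m^1+T_m^2)$. Add \eqref{eq:up} over the agents. Since $\Gamma_m^1+\Gamma_m^2=0$ and $T_{m+1}^l-T_m^l\to0$, we get
\[
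(T_m^1+T_m^2)(Y_{m+1}-Y_m)\le-c_L(U_m^1+U_m^2)+o(1)\le-c_LY_m+o(1),
\]
where the last inequality uses Step 1. By (F5), $\limsup Y_m\le0$, and so $\min\{U_m^1,U_m^2\}\to0$. Along the indices with $U_m^i\ge\epsilon$, we thus have $u_{[m]}^j\to0$. Along these indices, \eqref{eq:low} and \eqref{eq:Gamma} for agent $j$ give $\Gamma_m^i=-\Gamma_m^j\le|S|C^j+o(1)$. This proves \eqref{eq:claim}.

Now choose $L$ with $c_L\epsilon\ge C_2+2$. By \eqref{eq:up}, \eqref{eq:claim} and (F5), $\limsup_k\sum_su_k^i(s)\le\epsilon$. Since $\epsilon$ is arbitrary, Step 1 yields $u_k^i\to0$. In case B, this holds for both agents.

\emph{Step 3: The actor converges.} As $u_k\to0$, \eqref{eq:id} and \eqref{eq:q} turn \eqref{eq:energy} into
\begin{equation}\label{eq:energy2}
k\big(\Phi_{k+1}(s,\sigma)-\Phi_k(s,\sigma)\big)\le I_k(s)\Big(g_k-\sigma^TD(s)\mu_k^j-\tau\|x_k(s)-z_k(s)\|^2\Big)+\xi_k'(s,\sigma),
\end{equation}
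where $\xi'$ is negligible uniformly in $\sigma$. Let
\[
\Phi_k=\sum_s\min_{\sigma\in X_*(s)}\Phi_k(s,\sigma),\qquad d_k=\tau\|x_k(s_k)-z_k(s_k)\|^2,
\]
and define
\[
(\Psi_k,\omega_k)=\begin{cases}
(\Phi_k^i+|\bar g_{k-1}|,\ \ d_k^i+|\bar g_{k-1}|)&\text{in case A},\\
(\Phi_k^1+\Phi_k^2,\ \ d_k^1+d_k^2)&\text{in case B}.
\end{cases}
\]
For each $L>1$ and uniformly over $m\le n\le Lm$, we have
\begin{equation}\label{eq:lyap}
\Psi_n\le\Psi_m-\sum_{k=m}^{n-1}\frac{\omega_k}k+o(1).
\end{equation}
To see this, apply \eqref{eq:energy2} with the minimizers $\sigma$ at stage $m$. They satisfy $\sigma^TD(s)\mu_k^j\ge0$, so
\[
\Phi_n\le\Phi_m+\sum_{k=m}^{n-1}\frac{g_k-d_k}k+o(1).
\]
In case B, the gains of the two agents cancel. In case A, use the identity in \eqref{eq:bar} together with $\bar g_k=-|\bar g_k|+o(1)$.

Call a sequence of stages $m_t\to\infty$ \emph{quiet} if $\sum_{m_t\le k\le Lm_t}\omega_k/k\to0$ for every $L$. We show that $\Psi_{m_t}\to0$ along every quiet sequence.

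By the Cauchy--Schwarz inequality, $z_k^i(s)$ varies by $o(1)$ over $[m_t,Lm_t]$. Suppose that $\|x_k^i(s)-z_k^i(s)\|\ge\epsilon$ at some $k$ in this window, with $t$ large. By \eqref{eq:lip}, the distance stays above $\epsilon/2$ on $[k,(1+\epsilon')k]$ for a fixed $\epsilon'>0$. By (F4), this adds a fixed positive amount to $\sum\omega_k/k$, so it can happen for only finitely many $t$. Thus
\begin{equation}\label{eq:frozen}
x_k^i(s)\text{ and }z_k^i(s)\text{ equal }z_{m_t}^i(s)+o(1),\text{ uniformly over }k\in[m_t,Lm_t].
\end{equation}
In case B, this holds for both agents. It suffices to treat subsequences along which $z_{m_t}^i(s)$ tends to some $\sigma^i(s)$ for all $s$, again for both agents in case B.

In case A, the increments of $\bar g_k$ are $O(1/k)$. The same argument therefore gives $\bar g_k\to0$ uniformly on the window. By \eqref{eq:bar}, $\hG_K^j/K\to0$ along $K=Lm_t$, for each integer $L$. By (F4), $e^i(s,\pi_K^i(s))\to0$ along these $K$. The stages before $m_t$ account for at most a fraction $1/(cL)$ of the visits to $s$, so
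\[
\|\pi_K^i(s)-\sigma^i(s)\|\le2/(cL)+o(1).
\]
Letting $L\to\infty$ gives $\sigma^i(s)\in X_*^i(s)$. Hence $\Psi_{m_t}\to0$.

In case B, divide \eqref{eq:energy2} by $k$ and sum over $[m_t,2m_t)$, with $\sigma$ arbitrary. The left side tends to zero by \eqref{eq:frozen}. By (F2), we may replace $g_k$ with its conditional mean. Then (F4) gives
\[
(\sigma^i(s)-\sigma)^TD^i(s)\sigma^j(s)\ge0\qquad\text{for all }\sigma\in\Delta^i,\ i=1,2.
\]
So $(\sigma^1(s),\sigma^2(s))$ is a saddle point of $D^1(s)$, and again $\Psi_{m_t}\to0$.

Now let $\psi=\limsup_k\Psi_k$, and choose $n_t\to\infty$ with $\Psi_{n_t}\to\psi$. For fixed $L$ and $m_t=\lceil n_t/L\rceil$, \eqref{eq:lyap} forces
\[
\Psi_{m_t}\to\psi\quad\text{and}\quad\sum_{m_t\le k<n_t}\omega_k/k\to0.
\]
By a diagonal argument, both limits persist when $L=L_t\to\infty$ slowly enough. The resulting sequence $m_t$ is quiet, so $\psi=0$. This proves (B) and the first limit in \eqref{eq:conv}.

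\emph{Step 4: The opponent's averages converge in case A.} Since $\Psi_k\to0$, \eqref{eq:lyap} shows that every sequence $m_t\to\infty$ is quiet. By \eqref{eq:frozen} and (F1), the left side of \eqref{eq:energy2} is negligible for each pure action $\sigma$. Sum \eqref{eq:energy2} over $k\le K$, take the best pure action at each state, and sum over the states. This gives $\hG_K^i\le G_K^i+o(K)=o(K)$. By (F4), the second limit in \eqref{eq:conv} follows.

\emph{Step 5: Necessity.} Assume \eqref{eq:conv}. Since $e^i(s,\cdot)$ is convex and $\epsilon_k\to0$, we have $\hG_K^j=o(K)$. Fix $s$ and $a\in A^i$, and consider the sequence
\[
x_k^i(s)(a)\cdot I_k(s)(D^i(s)\mu_k^j)(a).
\]
If no element of $X_*^i(s)$ uses $a$, the first factor tends to zero. Otherwise $(D^i(s)\sigma^j)(a)=0$ for all $\sigma^j\in X_*^j(s)$, so the second factor is negligible by \eqref{eq:conv}. By \eqref{eq:lip} and (F3), the product is negligible in both situations. Summing over $s$ and $a$ and using (F2) shows that $g_k^i$ is negligible. Hence $G_K^j=o(K)$, and agent $j$ is consistent.
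\end{proof}

\begin{remark}
Part (A) covers opponents from Algorithm Family~\ref{alg:one}. In a matrix game, it covers every no-regret opponent. It has no uniform rate, because a consistent opponent may behave arbitrarily for any finite time. Against an inconsistent opponent, the agent still secures the value in logarithmic average. Indeed, summing \eqref{eq:Gamma} by parts, with $T_m=o(m)$ and Step 1, gives $\liminf_K(\log K)^{-1}\sum_{k\le K}g_k^i/k\ge0$.
\end{remark}

Both families are rational.

\begin{corollary}
Let Assumption~\ref{as:irr} hold, and let agent $j$ play a stationary strategy. Under Algorithm Family~\ref{alg:one} and Assumption~\ref{as:regret}, $\pi_k^i$ converges to the set of stationary best responses with probability at least $1-\delta$. Under Algorithm Family~\ref{alg:two} and Assumption~\ref{as:step}, $x_k^i$ does so almost surely.
\end{corollary}

\begin{proof}
Absorb agent $j$ into the rewards and transitions, leaving an opponent with one action. This changes neither $y_k$ nor $q_k$, and the sets $X_*^i(s)$ of the new game describe the best responses.

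In the new game, $g_k^i$ has conditional mean $-e^i(s_k,\mu_k^i)$, and $e^i(s,\cdot)$ is linear. Theorem~\ref{thm:lift} gives $G_K^i\ge-o(K)$, so $\sum_sn_K(s)e^i(s,\pi_K^i(s))=o(K)$. This proves the first claim. For the second, regard the one-action opponent as a member of Algorithm Family~\ref{alg:two} and apply Theorem~\ref{thm:last}(B).
\end{proof}

\subsection{Smoothed Best-Response Dynamics}

We return to the dynamics of \cite[Algorithm Family 2]{AYYS} with a temperature $\vartheta>0$ and any level of access to the opponent's actions. Index the visits to a state $s$ by $t$. The agent keeps a bounded vector $h_t$, plays $\mu_t\propto\exp(h_t/\vartheta)$, and for all large $t$ updates
\[
h_{t+1}=h_t+\alpha_t(q_t-h_t+w_t),\qquad v_{t+1}(s)=v_t(s)+\beta_t\big(\mu_t^Th_t-v_t(s)\big),
\]
where $w_t$ is a bounded martingale difference. Put $\chi=\vartheta\log|A^i|$.

\begin{proposition}\label{prop:AYYS}
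Let Assumption~\ref{as:irr} hold. Suppose that $\alpha_t$ and $\beta_t$ decrease to zero, $\sum_t\alpha_t^2<\infty$, $t\alpha_t\to\infty$ and $t\beta_t\to\infty$. Against any opponent, almost surely,
\[
G_K\ge(1-\gamma)\hG_K-\chi K-o(K).
\]
Hence two such agents satisfy $\limsup_K\gap_K\le(\chi^1+\chi^2)/(1-\gamma)$ for every $\gamma<1$.
\end{proposition}

\begin{proof}
For any bounded sequence $f_t$, summation by parts gives
\[
\sum_{t\le n}(f_{t+1}-f_t)/\alpha_t=O(1/\alpha_n)=o(n),
\]
and likewise with $\beta_t$. Apply this to $h_t$, to $v_t(s)$, and to the smooth function $\vartheta\log\sum_ae^{h_t(a)/\vartheta}$, whose gradient is $\mu_t$. It follows that $q_t-h_t$, $\mu_t^Th_t-v_t(s)$ and $\mu_t^T(q_t-h_t)$ are negligible. Thus $\mathcal Z_K=o(K)$. Since $u_{k+1}-u_k\to0$, \eqref{eq:id} gives $G_K=(1-\gamma)\,\mathcal U_K+o(K)$.

Let $\ell=\liminf_k\min_su_k(s)$. By \eqref{eq:opt} and the convergence of $\sum_t\alpha_tw_t$, we have $\liminf_t\sigma^Th_t\ge v_*(s)+\gamma\ell$ for $\sigma\in X_*(s)$. Also $\max_ah_t(a)\le\mu_t^Th_t+\chi$. Therefore $\ell\ge\gamma\ell-\chi$, that is, $\ell\ge-H\chi$.

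Up to negligible terms, $q_t(a)\le v_t(s)+\chi$. Hence \eqref{eq:q} gives
\[
\hG_K\le\mathcal U_K+(1+\gamma H)\chi K+o(K)=\mathcal U_K+H\chi K+o(K).
\]
This proves the first claim, and Lemma~\ref{lem:folk} gives the second.
\end{proof}

\section{Illustrative Examples}\label{sec:ex}

The first example shows that the ratio in Theorem~\ref{thm:lift} is optimal.

\begin{proposition}\label{prop:ratio}
Let $\gamma\in(0,1)$ and $\kappa\in(1-\gamma,1]$. No model-free rule is almost surely consistent with ratio $\kappa$ in all games and against all opponents, even if it observes the opponent's actions.
\end{proposition}

\begin{proof}
Choose $b$ with $1-\kappa<(1+\gamma)b<\gamma$. There are two states. At $s$, agent $i$ either \emph{stays} and receives $b$, or \emph{moves} to $s'$ and receives $0$. From $s'$, play returns to $s$. At $s'$, the opponent's first action pays agent $i$ the reward $1$. Its second action pays $1$ in game I and $0$ in game II. The opponent always uses the first action, so the rule behaves identically in the two games.

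In game I, $v_*(s)=\gamma/(1-\gamma^2)$. Staying has gain $b-\gamma/(1+\gamma)<0$, and all other gains are zero. Consistency forces the frequency of staying to vanish.

In game II, $v_*(s)=b/(1-\gamma)$ and $v_*(s')=\gamma v_*(s)$. Staying has gain $0$, moving has gain $-(1+\gamma)b$, and each visit to $s'$ has gain $1$. Thus $\hG_K/K\to1/2$, while $G_K/K\to(1-(1+\gamma)b)/2<\kappa/2$.
\end{proof}

The second example shows that no single rule can have the guarantees of both theorems.

\begin{proposition}\label{prop:last}
In matching pennies, suppose that a rule is almost surely consistent with ratio $\kappa$ against every opponent. Then there is a no-regret opponent against which its mixed actions almost surely fail to converge to the equilibrium strategy.
\end{proposition}

\begin{proof}
Let the actions be $\pm1$ and $r^i=a^ia^j$, and let $b_k^l$ be the mean of $\mu_k^l$. The equilibrium strategy has mean zero, and $\hG_K^i=|\sum_{k\le K}b_k^j|$.

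Given numbers $\theta_m\in(0,1/2]$, let the opponent play $+1$ in the intervals $(2^m,(1+\theta_m)2^m]$ and run a no-regret algorithm on the remaining stages. On the remaining stages, agent $i$ gains at most $o(K)$.

Suppose first that $\theta_m=\theta$ for all large $m$. At one of the two ends of the $m$th interval, $\hG_K^i\ge(\theta2^m-1)/2$. If $|b_k^i|\le\kappa/8$ for all large $k$, then at both ends $G_K^i\le\kappa\theta2^m/4+o(2^m)$. This contradicts consistency. So $|b_k^i|>\kappa/8$ infinitely often, almost surely.

We can therefore choose $0=m_1<m_2<\cdots$ inductively, with $\theta_m=2^{-t}$ for $m_t\le m<m_{t+1}$, so that the following holds. With probability at least $1-2^{-t}$, we have $|b_k^i|>\kappa/8$ for some $k\in(2^{m_t},2^{m_{t+1}}]$. Later choices do not affect this probability. By the Borel--Cantelli lemma, $\limsup_k|b_k^i|\ge\kappa/8$ almost surely.

Since $\theta_m\to0$, the intervals have density zero. The resulting opponent therefore has no regret against any strategy.
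\end{proof}

\section{Conclusion}\label{sec:end}

Heterogeneous learning in zero-sum stochastic games can be analyzed one agent at a time, for every discount factor. Consistency can be obtained from any no-regret stage learner, and it yields convergence of empirical averages at the optimal rate in $K$. It is also exactly what the actor-critic dynamics need from an opponent for play to converge.

Some questions remain. We do not claim that the dependence on $1-\gamma$ in Corollary~\ref{cor:rate} is optimal. Theorem~\ref{thm:last} is asymptotic, uses small step sizes, and gives convergence to the set of equilibria. Last-iterate rates against opponents with a given regret bound, and versions without Assumption~\ref{as:irr}, are left open.

\appendix
\section{Preliminary Information}

Recall that $(\xi_k)$ is negligible if $\bar\xi_K=K^{-1}\sum_{k\le K}\xi_k\to0$.

\begin{itemize}
\item[(F1)] \emph{A sequence is negligible if and only if $\max_{m\le n\le Lm}|\sum_{k=m}^{n-1}\xi_k/k|\to0$ as $m\to\infty$, for every $L>1$.}

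One direction follows from $\xi_k/k=\bar\xi_k-\bar\xi_{k-1}+\bar\xi_{k-1}/k$. For the other, summation by parts gives $\sum_{k=m}^{n-1}\xi_k=o(m)$ uniformly for $n\le2m$. Add these estimates over dyadic blocks.

\item[(F2)] \emph{A sequence is negligible if $\xi_k\to0$ or if $\sum_k\xi_k/k$ converges.}

This follows from (F1). The series converges almost surely if $\sum_k\E|\xi_k|/k<\infty$, or if the $\xi_k$ are martingale differences with $\sum_k\E\xi_k^2/k^2<\infty$.

\item[(F3)] \emph{A negligible sequence stays negligible when multiplied by a bounded sequence whose total variation over $[m,2m]$ is bounded uniformly in $m$.}

Use (F1) and summation by parts.

\item[(F4)] \emph{Under Assumption~\ref{as:irr}, let $c=p_0/(2n_0)$. Almost surely, for every $s$ and $L>1$, we have $\sum_{m\le k<Lm}I_k(s)/k\ge c\log L$ and $n_m(s)\ge cm$ for all large $m$.}

Cut time into groups of $n_0$ stages. The indicator that a group contains a visit to $s$ has conditional mean at least $p_0$. By (F2), it differs from that mean by a negligible sequence. Now use (F1).

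\item[(F5)] \emph{Let $(a_m)$ be bounded with $a_{m+1}-a_m\to0$, and let $T_m>0$ satisfy $\sum_m1/T_m=\infty$. Suppose that, for some $\epsilon'>0$, we have $T_m(a_{m+1}-a_m)\le-\epsilon'$ for all large $m$ with $a_m\ge b$. Then $\limsup_ma_m\le b$.}

The sequence cannot stay at or above $b$ forever. After falling below $b$, it can exceed $b$ by at most one increment.
\end{itemize}

\end{document}
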